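\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inj}{\operatorname{Inj}}
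\newcommand{\diag}{\operatorname{diag}}

\title{The sparse regularity lemma by rounding singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pascadi's sparse regularity lemma, which approximates a function of two variables, in Schatten norm, by its averages over partitions of bounded entropy. The partitions are written down in one step, as level sets of rounded singular vectors. Rounding at random gives the simultaneous and cut norm versions of the lemma, with the best possible exponent in the entropy bound. We also give a short deduction of the sparse cycle removal lemma, under its original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic tool in the study of dense graphs is the \emph{weak regularity lemma} of Frieze and Kannan. To state it, let $X,Y$ be finite probability spaces and $f:X\times Y\to\C$. Write $\E(f\mid\mP\otimes\mQ)$ for the function obtained by averaging $f$ over each block $A\times B$, where $A$ and $B$ run through partitions $\mP$ of $X$ and $\mQ$ of $Y$. The \emph{cut norm} of $f$ is $\|f\|_\square:=\max_{A\subset X,\,B\subset Y}|\E[f\one_{A\times B}]|$.

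\begin{knowntheorem}[Weak regularity lemma \cite{FK}]\label{thm:FK}
Given $f$ and $\eps\in(0,1)$, one can choose $\mP$ and $\mQ$ with $2^{O(\eps^{-2})}$ parts so that $\|f-\E(f\mid\mP\otimes\mQ)\|_\square\le\eps\|f\|_{L^\infty}$.
\end{knowntheorem}

For the normalized adjacency function $f=\one_G/p$ of a graph of density $p$, the right-hand side is $\eps/p$, so the theorem loses its content as $p\to0$. Pascadi \cite{Pas} found a substitute for sparse graphs, in which both norms are replaced by \emph{Schatten norms} $\|\cdot\|_{S^q}$ (the $\ell^q$ norms of the singular values), and the number of parts is replaced by Shannon entropy.

\begin{theorem}[Sparse regularity lemma {\cite[Theorem 1.1]{Pas}}]\label{thm:main}
Suppose that $1\le q<r\le\infty$ and $\eps\in(0,1)$. Every function $f:X\times Y\to\C$ on a product of finite probability spaces admits partitions $\mP$ of $X$ and $\mQ$ of $Y$ with
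\[
\H(\mP),\ \H(\mQ)\ll_{q,r}\eps^{-O_{q,r}(1)}
\qquad\text{and}\qquad
\|f-\E(f\mid\mP\otimes\mQ)\|_{S^r}\le\eps\|f\|_{S^q}.
\]
\end{theorem}

The goal of this paper is a simpler proof of this theorem and of its general form \cite[Theorem 3.3]{Pas}. (Our references to \cite{Pas} use the numbering of the May 2023 arXiv version.) The original proof has four ingredients:
\begin{itemize}
\item[1.] A family of \emph{energies} defined by repeatedly squaring a matrix, with an increment inequality for them \cite[Lemma 2.11]{Pas};
\item[2.] An \emph{optimization} over all partitions, which trades energy against entropy \cite[Lemma 3.1]{Pas};
\item[3.] A description of the spectral norm by \emph{test functions} of bounded entropy \cite[Lemma 3.2]{Pas};
\item[4.] \emph{Interpolation} between $S^q$ and $S^\infty$.
\end{itemize}
We keep only the last one. If $\|f\|_{S^q}\le1$, then at most $\eta^{-q}$ singular values exceed $\eta$. We round the corresponding singular vectors to a grid, and partition by the rounded values. Although these vectors may have huge entries, their means are bounded, and an integer-valued function with bounded mean has bounded entropy. This is the whole proof of Theorem \ref{thm:main}; see \S\ref{subsec:plain}.

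The general form treats several functions at once, includes a cut norm version, and has an explicit exponent. For one function, its entropy bound is $O_{q,r}(\eps^{-Q/(1-q/r)})$, where $Q$ is the least of $2,4,8,\ldots$ with $Q\ge q$. Plain rounding replaces $Q$ by $q$, but loses a factor of $\log(2/\eps)$. In \S\ref{subsec:random} we remove this factor by rounding at random, and obtain all of \cite[Theorem 3.3]{Pas} with $q$ in place of $Q$ (Theorem \ref{thm:general}). Appendix \ref{app:sharp} shows that the exponent $q/(1-q/r)$ is optimal.

\begin{remark}
The use of singular vectors to build regular partitions goes back to Frieze and Kannan \cite{FK2}. Partitioning by approximate values of eigenvectors appears, for bounded kernels, in the work of Szegedy \cite{Sze} and Tao \cite{TaoBlog}; see also \cite{OT,BV} for cut norm results under spectral hypotheses. Closest to our approach is a remark in \cite[\S3]{Pas}, which says that singular value decomposition proves a variant of the lemma in which small exceptional sets are cut out of the norms. Our point is that nothing needs to be cut out, and that nothing is lost in the exponent. Unbiased random rounding is due to Raghavan and Thompson \cite{RT}, and rounding a vector at a scale proportional to its norm is familiar from gradient quantization \cite{QSGD}.
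\end{remark}

\subsection{Results about graphs}
The main application of the regularity lemma in \cite{Pas} is the following removal lemma, which extends work of Conlon, Fox, Sudakov and Zhao \cite{CFSZ}. Here $\Hom(H,G)$ and $\Inj(H,G)$ count the homomorphisms and the injective homomorphisms from $H$ to $G$, and $e_G(V,W):=\sum_{x\in V,\,y\in W}\one_G(x,y)$.

\begin{theorem}[Sparse removal of odd cycles {\cite[Theorem 1.3]{Pas}}]\label{thm:odd}
Given $k\in\Z_{\ge2}$ and $\epsilon,K,C>0$, there are $n_0,\delta,\tau>0$ with the following property. Let $p>0$, and let $G$ be a graph on $n\ge n_0$ vertices such that:
\begin{itemize}
\item[$(i)$.] $\Hom(C_{2k},G)\le C(pn)^{2k}$ and $\Inj(C_{2k+1},G)\le\delta(pn)^{2k+1}$;
\item[$(ii)$.] Whenever $V(G)$ is partitioned into sets $V_1,V_2,\ldots$ of size at least $\tau n$, the pairs $(V_i,V_j)$ with $i\ne j$ and $e_G(V_i,V_j)\ge Kp|V_i||V_j|$ carry at most $\epsilon pn^2/8$ edges in all.
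\end{itemize}
Then one can delete at most $\epsilon pn^2$ edges so that no odd cycle of length at most $2k+1$ remains.
\end{theorem}

In Sections \ref{sec:counting} and \ref{sec:transference} we prove this, along with its weighted $k$-partite form \cite[Theorem 6.1]{Pas}. These sections shorten the transference arguments of \cite{CFSZ,Pas} but follow the same plan, and like them they quote the dense removal lemma.

\begin{remark}
Zhang \cite{Zhang} recently gave a short proof of a weaker version of Theorem \ref{thm:odd}, in which $(ii)$ is assumed for all partitions with boundedly many parts, and includes the pairs with $i=j$. That argument is based on the regularity lemma of \cite{CFSZ}, and does not address Theorem \ref{thm:main}.
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}

We write $a\ll b$ or $a=O(b)$ if $|a|$ is at most a constant times $b$; the constant depends only on the parameters shown as subscripts. All Hilbert spaces are finite-dimensional.

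\subsection{Probability spaces, partitions and entropy}
Points of probability zero affect none of our statements, so we assume that there are none. The entropy of a partition is $\H(\mP):=\sum_{A\in\mP}\P(A)\log(1/\P(A))\le\log|\mP|$, and the entropy of a function is that of its partition into level sets. Entropy is subadditive under common refinement. For an integer-valued function $z$, we have
\begin{equation}\label{eq:entropy}
\H(z)\le1+2\log(1+\E|z|).
\end{equation}
Indeed, with $p_n:=\P(z=n)$, the concavity of the logarithm gives
\[
\H(z)-2\log(1+\E|z|)\le\sum_{p_n>0}p_n\log\frac1{p_n(1+|n|)^2}\le\log\sum_{n\in\Z}\frac1{(1+|n|)^2}\le1.
\]

\subsection{Schatten norms}
For an operator $T$ and $q\in[1,\infty]$, let $\|T\|_{S^q}$ be the $\ell^q$ norm of its singular values, so that $\|T\|:=\|T\|_{S^\infty}$ is the operator norm. We use the standard facts \cite[Chapters 1--2]{Simon} that these are norms, that they are nonincreasing in $q$ and unchanged by taking adjoints, and that they do not increase when $T$ is composed with an orthogonal projection. Section \ref{sec:counting} and the appendix also use H\"older's inequality,
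\begin{equation}\label{eq:holder}
|\Tr(T_1\cdots T_k)|\le\prod_i\|T_i\|_{S^{r_i}}\qquad\text{when }\sum_i\frac1{r_i}=1.
\end{equation}

A function $f:X\times Y\to\C$ defines an operator $T_f:L^2(Y)\to L^2(X)$ by $T_fh(x):=\E_yf(x,y)h(y)$, and we put $\|f\|_{S^q}:=\|T_f\|_{S^q}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:rect}
|\E[f\one_{A\times B}]|\le\|f\|_{S^\infty}\sqrt{\P(A)\P(B)}.
\end{equation}
Let $\Pi_\mP$ be the orthogonal projection onto the functions that are constant on each part of $\mP$. Then $\E(f\mid\mP\otimes\mQ)$ has the operator $\Pi_\mP T_f\Pi_\mQ$, so averaging increases no Schatten norm.

It is enough to approximate $f$ in the operator norm, one variable at a time. More precisely, suppose that $\|f\|_{S^q}\le1$, and that both $\|(I-\Pi_\mP)T_f\|$ and $\|(I-\Pi_\mQ)T_f^*\|$ are at most $\gamma$. The operator
\[
T_f-\Pi_\mP T_f\Pi_\mQ=(I-\Pi_\mP)T_f+\Pi_\mP T_f(I-\Pi_\mQ)
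\]
then has singular values with $\ell^\infty$ norm at most $2\gamma$ and $\ell^q$ norm at most $2$. Hence
\begin{equation}\label{eq:twosided}
\|f-\E(f\mid\mP\otimes\mQ)\|_{S^r}\le2\gamma^{1-q/r}\qquad(q<r\le\infty).
\end{equation}

\section{The regularity lemma}\label{sec:regularity}

Fix $q\in[1,\infty)$ and $\eta\in(0,1)$, and put $M:=\eta^{-q}$. In the next two lemmas, $T$ is an operator from a Hilbert space to $L^2(X)$, with $\|T\|_{S^q}\le1$. Write its singular value decomposition as
\[
Th=\sum_j\langle h,v_j\rangle a_j,
\]
where the $v_j$ are orthonormal, and the functions $a_j\in L^2(X)$ are orthogonal with norms $\sigma_1\ge\sigma_2\ge\cdots$. Let $N$ be the number of $j$ with $\sigma_j>\eta$. Then
\begin{equation}\label{eq:rank}
N\le\sum_{j\le N}\frac{\sigma_j}\eta\le\sum_{j\le N}\Big(\frac{\sigma_j}\eta\Big)^q\le M.
\end{equation}
We will perturb $a_1,\ldots,a_N$ to functions $a_j+e_j$ which are constant on the parts of a partition $\mP$. These are annihilated by $I-\Pi_\mP$, so
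\[
(I-\Pi_\mP)Th=(I-\Pi_\mP)\Big(\sum_{j>N}\langle h,v_j\rangle a_j-\sum_{j\le N}\langle h,v_j\rangle e_j\Big).
\]
If $\Gamma:=(\langle e_j,e_l\rangle)_{j,l\le N}$ is the Gram matrix of the errors, it follows that
\begin{equation}\label{eq:gram}
\|(I-\Pi_\mP)T\|\le\eta+\|\Gamma\|^{1/2}.
\end{equation}

\subsection{Plain rounding}\label{subsec:plain}

\begin{lemma}[Plain rounding]\label{lem:plain}
There is a partition $\mP$ of $X$ with $\H(\mP)\ll_qM\log(2/\eta)$ and $\|(I-\Pi_\mP)T\|\le3\eta$.
\end{lemma}

\begin{proof}
For $j\le N$, round the real and imaginary parts of $a_j$ towards zero to multiples of $\eta/\sqrt M$. Call the result $a_j+e_j$, and partition $X$ by the values of these $N$ functions. Since $|e_j|^2\le2\eta^2/M$, we have $\|\Gamma\|\le\Tr\Gamma\le2\eta^2$, and \eqref{eq:gram} gives the norm bound. The partition is generated by $2N\le2M$ integer-valued functions $z$, each with $\E|z|\le\sqrt M/\eta$ (because $\E|a_j|\le\sigma_j\le1$). The entropy bound thus follows from \eqref{eq:entropy} and subadditivity.
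\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\|f\|_{S^q}=1$. Apply Lemma \ref{lem:plain} to $T_f$ and to $T_f^*$, with $3\eta=(\eps/2)^{1/(1-q/r)}$. By \eqref{eq:twosided} the error is at most $\eps$, and the entropies are $O_{q,r}(\eps^{-q/(1-q/r)}\log(2/\eps))$.
\end{proof}

\subsection{Random rounding}\label{subsec:random}
The logarithm came from bounding $\|\Gamma\|$ by $\Tr\Gamma$, which forced a fine grid. If we round at random, then $\Gamma$ is nearly diagonal, and a grid of width about $\eta$ suffices. We also widen the grid at points where the $a_j$ are large, since this lets us count the parts.

\begin{lemma}[Random rounding]\label{lem:random}
There are a partition $\mP$ of $X$ and a function $s:X\to\Z_{\ge1}$ such that $\|s\|_{L^2}\le2$, each level set of $s$ is a union of at most $2^{O(M)}$ parts, and $\|(I-\Pi_\mP)T\|\le5\eta$. In particular, $\H(\mP)\le\H(s)+O(M)\ll M$.
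\end{lemma}

\begin{proof}
Define
\[
s(x):=1+\Big\lfloor\frac1{\eta M}\sum_{j\le N}|a_j(x)|\Big\rfloor,\qquad w(x):=\P(x)s(x)^2.
\]
By \eqref{eq:rank} and the triangle inequality, $\|s\|_{L^2}\le2$; that is, $\sum_xw(x)\le4$. Call $x$ \emph{heavy} if $w(x)>M^{-2}$, and \emph{light} otherwise. Each of the at most $4M^2$ heavy points will form its own part, and we set $e_j(x):=0$ there.

For light $x$ and $j\le N$, round the real and imaginary parts of $a_j(x)/(\eta s(x))$ up or down at random, so as to get a Gaussian integer $z_j(x)$ with mean $a_j(x)/(\eta s(x))$. Do this independently for all pairs $(j,x)$. The errors $e_j(x):=\eta s(x)z_j(x)-a_j(x)$ are independent, have mean zero, and satisfy $|e_j(x)|^2\le2\eta^2s(x)^2$.

Partition the light points by the value of $(s,z_1,\ldots,z_N)$, so that each $a_j+e_j$ is constant on every part. By the definition of $s$, the vector $(z_1(x),\ldots,z_N(x))$, viewed in $\Z^{2N}$, has $\ell^1$ norm at most $\sqrt2M+2N\le4M$. The number of such vectors is at most
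\[
\sum_{z\in\Z^{2N}}2^{4M-\|z\|_1}=2^{4M}3^{2N}\le144^M.
\]
So for every outcome, a level set of $s$ consists of at most $144^M+4M^2$ parts.

It remains to bound $\Gamma$. Its diagonal entries are at most $2\eta^2\sum_xw(x)\le8\eta^2$. For $j\ne l$, the entry $\sum_x\P(x)e_j(x)\overline{e_l(x)}$ is a sum of independent terms with mean zero, so its mean square is at most
\[
4\eta^4\sum_{x\text{ light}}w(x)^2\le16\eta^4M^{-2}.
\]
There are at most $M^2$ such entries. Hence, for some outcome, the off-diagonal part of $\Gamma$ has Frobenius norm at most $4\eta^2$. Then $\|\Gamma\|\le12\eta^2$, and we conclude by \eqref{eq:gram}.
\end{proof}

\begin{theorem}[Simultaneous regularity lemma]\label{thm:general}
Let $X_1,\ldots,X_m$ be finite probability spaces. For $1\le t\le k$, let $f_t:X_{i_t}\times X_{j_t}\to\C$ and $1\le q_t<r_t\le\infty$, where $i_t,j_t\in\{1,\ldots,m\}$. Put
\[
q:=\max_tq_t,\qquad\theta:=\max_t\frac{q_t}{r_t},\qquad L:=\max_t\|f_t\|_{S^{q_t}}.
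\]
Then for every $\eps\in(0,1)$, there are partitions $\mP_i$ and $\mP_i'$ of $X_i$ such that, for all $i$ and $t$,
\begin{align}
\log|\mP_i|&\ll_{k,q}\eps^{-q},&\|f_t-\E(f_t\mid\mP_{i_t}\otimes\mP_{j_t})\|_\square&\le\eps L,\label{eq:cutversion}\\
\H(\mP_i')&\ll_{k,q,\theta}\eps^{-q/(1-\theta)},&\|f_t-\E(f_t\mid\mP'_{i_t}\otimes\mP'_{j_t})\|_{S^{r_t}}&\le\eps L.\label{eq:schattenversion}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $L=1$. For each $i$, list the operators $T_{f_t}$ with $i_t=i$ and $T_{f_t}^*$ with $j_t=i$ as $U_1,\ldots,U_l$, where $l\le2k$. On the orthogonal direct sum of their domains, define $T(h_1,\ldots,h_l):=\frac1{2k}\sum_\nu U_\nu h_\nu\in L^2(X_i)$. Then $\|T\|_{S^q}\le1$, so Lemma \ref{lem:random} gives a partition $\mP_i'$ and a function $s_i$ with
\begin{equation}\label{eq:each}
\|(I-\Pi_{\mP_i'})U_\nu\|\le10k\eta\qquad\text{for all }\nu.
\end{equation}
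Taking $10k\eta=(\eps/2)^{1/(1-\theta)}$ and using \eqref{eq:twosided} proves \eqref{eq:schattenversion}.

For \eqref{eq:cutversion}, run the same construction with $\eta=\eps/(28k)$, and let $\mP_i$ be obtained by merging all parts inside $R_i:=\{s_i>1/\eta\}$ into one. Then $|\mP_i|\le1+\eta^{-1}2^{O(M)}=2^{O(M)}$, and $\P(R_i)\le4\eta^2$ by Chebyshev's inequality. Let $g:=f_t-\E(f_t\mid\mP_{i_t}\otimes\mP_{j_t})$, so that $\|g\|_{S^\infty}\le2$. Any rectangle $A\times B$ splits into a rectangle inside $R_{i_t}^c\times R_{j_t}^c$ and two rectangles of probability at most $4\eta^2$. On the first, $g$ is unaffected by the merging, so \eqref{eq:each}, \eqref{eq:twosided} and \eqref{eq:rect} bound its contribution to $\E[g\one_{A\times B}]$ by $20k\eta$. Each of the other two contributes at most $4\eta$, by \eqref{eq:rect}. Thus $\|g\|_\square\le28k\eta=\eps$.
\end{proof}

\begin{remark}
With Lemma \ref{lem:plain} in place of Lemma \ref{lem:random}, the first paragraph of this proof gives \eqref{eq:schattenversion} with an extra factor of $\log(2/\eps)$ in the entropy. That is already enough for the removal lemmas below.
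\end{remark}

\section{The counting lemma}\label{sec:counting}

In this section and the next, indices run over $\Z/k\Z$. For a tuple $\mathbf f$ of functions $f_i:X_i\times X_{i+1}\to\C$, put
\[
\Lambda(\mathbf f):=\E_{x_1,\ldots,x_k}\prod_if_i(x_i,x_{i+1})=\Tr(T_{f_1}\cdots T_{f_k}).
\]
When all the spaces $X_i$ are the same, $\Lambda^*(\mathbf f)$ denotes this expectation with the factor $\one_{x_1,\ldots,x_k\text{ distinct}}$ inserted. The first bound below is a case of \cite[Lemma 4.1]{Pas}. For the second, we replace the careful splitting of parts used in \cite{CFSZ,Pas} by a random colouring, as in colour-coding \cite{AYZ}.

\begin{lemma}[Cycle counting]\label{lem:counting}
Let $q_i\in[1,\infty)$ satisfy $\lambda:=\sum_i1/q_i>1$. Suppose that $\|f_i\|_{S^{q_i}},\|\tilde f_i\|_{S^{q_i}}\le C$ and $\|f_i-\tilde f_i\|_{S^{\lambda q_i}}\le\eps$ for all $i$. Then
\[
|\Lambda(\mathbf f)-\Lambda(\tilde{\mathbf f})|\le kC^{k-1}\eps.
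\]
If all the spaces are the same, then also $|\Lambda^*(\mathbf f)-\Lambda^*(\tilde{\mathbf f})|\le k^{k+1}C^{k-1}\eps$.
\end{lemma}

\begin{proof}
For the first bound, change one factor at a time and apply \eqref{eq:holder} with $r_i=\lambda q_i$. For the second, give the points independent uniform colours $c(x)\in\Z/k\Z$. Multiplying $f_i(x,y)$ and $\tilde f_i(x,y)$ by $\one_{c(x)=i}$ preserves the hypotheses, so the first bound applies for every colouring. Now average over $c$: the event that $c(x_i)=i$ for all $i$ has probability $k^{-k}$ if the $x_i$ are distinct, and is impossible otherwise.
\end{proof}

\section{The transference step}\label{sec:transference}

Call sets $E_i\subset X_i\times X_{i+1}$ \emph{cycle-free} if no tuple $(x_1,\ldots,x_k)$ has $(x_i,x_{i+1})\in E_i$ for all $i$. We quote the classical removal lemma of Erd\H{o}s, Frankl and R\"odl \cite{EFR}, in its partite form \cite[Corollary 1.14]{Tao}.

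\begin{knowntheorem}[Dense cycle removal]\label{thm:dense}
For $k\ge3$ and $\gamma>0$, there is $\beta\in(0,1]$ with the following property. If the $X_i$ are finite uniform probability spaces, and $F_i\subset X_i\times X_{i+1}$ satisfy $\Lambda(\one_{F_1},\ldots,\one_{F_k})\le\beta$, then there are cycle-free sets $E_i\subset F_i$ with $\P(F_i\setminus E_i)\le\gamma$.
\end{knowntheorem}

The same holds for non-uniform spaces, with a smaller $\beta$. To see this, replace each point $x$ by several copies, whose share of the new space lies between $\P(x)/2$ and $2\P(x)$. This multiplies $\Lambda$ by at most $2^k$. Apply the uniform case with $\gamma/(4k)$, and discard from $F_i$ each pair that lost at least a fraction $1/k$ of its copies. The discarded pairs have probability at most $\gamma$. If a cycle remained, then by the union bound some choice of copies of its vertices would form a surviving cycle, which is impossible.

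We first prove a removal lemma which assumes nothing about dense pairs, and instead sets them aside in its conclusion. For a partition $\mQ$, write $\diag(\mQ):=\bigcup_{A\in\mQ}A\times A$.

\begin{theorem}[Sparse cycle removal outside the dense pairs]\label{thm:removal}
Let $k\ge3$, let $q_i\in[1,\infty)$ satisfy $\sum_i1/q_i>1$, and let $\epsilon,K,C>0$. There are $n_0,\delta,\tau>0$ with the following property. Let $f_i:X_i\times X_{i+1}\to[0,\infty)$ satisfy $\|f_i\|_{S^{q_i}}\le C$, and suppose that either
\begin{itemize}
\item[$(a)$.] $\Lambda(\mathbf f)\le\delta$, or
\item[$(b)$.] all the $X_i$ are the same uniform space, with at least $n_0$ points, and $\Lambda^*(\mathbf f)\le\delta$.
\end{itemize}
Then there are partitions $\mQ_i$ of $X_i$ into parts of probability at least $\tau$, and cycle-free sets $E_i$, such that
\[
\|f_i\one_{(E_i\cup D_i)^c}\|_{L^1}\le\epsilon,\qquad\text{where }D_i:=\{\E(f_i\mid\mQ_i\otimes\mQ_{i+1})>K\}.
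\]
In case $(b)$, the $\mQ_i$ all equal one partition $\mQ$. If in addition the $f_i$ all equal one function $f$, then $\|f\one_{\diag(\mQ)}\|_{L^1}\le\epsilon$.
\end{theorem}

\begin{proof}
Take $\beta$ from the non-uniform version of Theorem \ref{thm:dense} with $\gamma=\epsilon/(3K)$, and set $\delta:=2^{-k-1}(\epsilon/3)^k\beta$. Apply \eqref{eq:schattenversion} with $r_i=\lambda q_i$ and a small enough $\eps$, taking $m=1$ in case $(b)$, and then apply Lemma \ref{lem:counting}. This gives partitions $\mP_i$ for which the functions $\tilde f_i:=\E(f_i\mid\mP_i\otimes\mP_{i+1})$ satisfy $\Lambda(\tilde{\mathbf f})\le2\delta$ in case $(a)$, and $\Lambda^*(\tilde{\mathbf f})\le2\delta$ in case $(b)$. Their entropies are at most some $H_0$ which depends only on $k$, the $q_i$, $\epsilon$, $K$ and $C$.

Call a part \emph{large} if it has probability at least $\tau$, and let $R_i$ be the union of the other parts of $\mP_i$. Then $\P(R_i)\le H_0/\log(1/\tau)$, and we choose $\tau\in(0,1)$ to make this less than $\min(1,(\epsilon/6C)^2)$. By \eqref{eq:rect}, the functions $f_i':=f_i\one_{R_i^c\times R_{i+1}^c}$ satisfy $\|f_i-f_i'\|_{L^1}\le\epsilon/3$. The contribution of the large parts to $\Lambda(\tilde{\mathbf f})$ is
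\begin{equation}\label{eq:large}
\sum_{A_1,\ldots,A_k\text{ large}}\ \prod_i\frac{\E[f_i\one_{A_i\times A_{i+1}}]}{\P(A_i)}\le2^{k+1}\delta.
\end{equation}
The inequality is clear in case $(a)$. In case $(b)$, take $n_0=2k/\tau$. Large parts then have at least $2k$ points, so at least a fraction $2^{-k}$ of the tuples in $A_1\times\cdots\times A_k$ have distinct entries, and \eqref{eq:large} follows.

Let $\mQ_i$ be obtained from $\mP_i$ by adding $R_i$ to one large part (the same for all $i$ in case $(b)$), and put $g_i:=\E(f_i'\mid\mQ_i\otimes\mQ_{i+1})$. Then $\Lambda(\mathbf g)$ is the sum in \eqref{eq:large} with the same numerators and possibly larger denominators, so
\[
\Lambda(\mathbf g)\le(\epsilon/3)^k\beta.
\]
Hence the sets $F_i:=\{g_i\ge\epsilon/3\}$ have $\Lambda(\one_{F_1},\ldots,\one_{F_k})\le\beta$. Apply Theorem \ref{thm:dense} to the probability spaces whose points are the parts of the $\mQ_i$. We get cycle-free sets $E_i\subset F_i$, each a union of blocks of $\mQ_i\otimes\mQ_{i+1}$, with $\P(F_i\setminus E_i)\le\epsilon/(3K)$. Since $g_i\le K$ outside $D_i$, and $g_i<\epsilon/3$ outside $F_i$, we obtain
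\[
\|f_i\one_{(E_i\cup D_i)^c}\|_{L^1}\le\frac\epsilon3+\|g_i\one_{(E_i\cup D_i)^c}\|_{L^1}\le\frac\epsilon3+\frac\epsilon3+K\cdot\frac\epsilon{3K}=\epsilon.
\]

For the last claim, write $f'$ for the common value of the $f_i'$. As in \cite{Pas}, we keep only the cycles inside one part $A\in\mQ$, which gives $(\E[f'\one_{A\times A}]/\P(A))^k\le\Lambda(\mathbf g)\le(\epsilon/3)^k$. Taking $k$th roots and summing over $A$ with weights $\P(A)$, we get $\|f'\one_{\diag(\mQ)}\|_{L^1}\le\epsilon/3$. So $\|f\one_{\diag(\mQ)}\|_{L^1}\le2\epsilon/3$.
\end{proof}

\begin{corollary}[Sparse cycle removal {\cite[Theorem 6.1]{Pas}}]\label{cor:removal}
For parameters as in Theorem \ref{thm:removal}, there are $n_0,\delta,\tau>0$ with the following property. Suppose that the $f_i$ satisfy the hypotheses of that theorem, and that $\|f_i\one_{D_i}\|_{L^1}\le\epsilon/4$ for all $i$ and all partitions $\mQ_i,\mQ_{i+1}$ into parts of probability at least $\tau$. Then there are cycle-free sets $E_i$ with $\|f_i\one_{E_i^c}\|_{L^1}\le\epsilon$.

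In case $(b)$, the assumption on $D_i$ is needed only for $\mQ_i=\mQ_{i+1}=\mQ$. If in addition all the $f_i$ are equal, it may be replaced by $\|f_i\one_{D_i\setminus\diag(\mQ)}\|_{L^1}\le\epsilon/8$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:removal} with $\epsilon/4$ in place of $\epsilon$, and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Give $V(G)$ the uniform measure and let $f:=\one_G/p$. Then $\|f\|_{S^{2k}}^{2k}=\Hom(C_{2k},G)/(pn)^{2k}\le C$, and the tuple of $2k+1$ copies of $f$ has $\Lambda^*\le\delta$. Apply Theorem \ref{thm:removal}$(b)$ to this tuple, with $q_i=2k$, with $C^{1/(2k)}$ in place of $C$, and with $\epsilon':=\epsilon/(4k+4)$ in place of $\epsilon$.

Delete the edges inside the parts of $\mQ$, and the edges between the pairs described in $(ii)$. No edge is now left in any $D_i$. Then delete each remaining edge which has an orientation outside some $E_i$. The total number of deleted edges is at most
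\[
\big(\epsilon'+\epsilon/8+(2k+1)\epsilon'\big)pn^2\le\epsilon pn^2.
\]
The resulting graph has no closed walk of length $2k+1$, and therefore no odd cycle of length at most $2k+1$.
\end{proof}

\appendix

\section{The entropy exponent is sharp}\label{app:sharp}

\begin{proposition}[Lower bound]
Let $1\le q<r\le\infty$ and $N\in\Z_{\ge1}$, and put $\eps:=\frac12N^{1/r-1/q}$. Let $X=Y=\{\pm1\}^N$ with the uniform measure, and $f(x,y):=x\cdot y$. If $\|f-\E(f\mid\mP\otimes\mQ)\|_{S^r}\le\eps\|f\|_{S^q}$, then
\[
\H(\mP)\ge\frac N8=\frac18(2\eps)^{-q/(1-q/r)}.
\]
\end{proposition}

\begin{proof}
The operator $T:=T_f$ is the orthogonal projection onto the span of the $N$ coordinate functions, so $\|T\|_{S^u}=N^{1/u}$ for all $u$. By \eqref{eq:holder} and the hypothesis, $|\Tr(T(T-\Pi_\mP T\Pi_\mQ))|\le N/2$. Hence
\[
N/2\le|\Tr(T\Pi_\mP T\Pi_\mQ)|\le\|\Pi_\mP T\|_{S^2}\sqrt N.
\]
Writing $\mu_A:=\E[x\mid A]$ for the mean vector of a part, this says that $\sum_{A\in\mP}\P(A)|\mu_A|^2\ge N/4$. On the other hand, Jensen's inequality and $\cosh u\le e^{u^2/2}$ give the standard estimate
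\[
e^{|\mu_A|^2}\le\E[e^{\mu_A\cdot x}\mid A]\le e^{|\mu_A|^2/2}/\P(A).
\]
Thus $|\mu_A|^2\le2\log(1/\P(A))$, and so $N/4\le2\H(\mP)$.
\end{proof}

\end{document}
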